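# A short proof of the lacunary maximal theorem on homogeneous groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Govindan Sheri, Hickman and Wright proved that the lacunary maximal function of a compactly supported measure on a homogeneous group is bounded on $L^p$, $1<p\le\infty$, under a curvature assumption. We give a short proof, based on a smoothing estimate at a single scale and one pointwise inequality. It needs no Littlewood–Paley theory, almost orthogonality or singular integral theory. The same two lemmas give a weak type $L\log L$ estimate, which is optimal under the given hypothesis.

## 1. Introduction

Let $G$ be a homogeneous group with identity $e$, dilations $\delta_t$, homogeneous dimension $Q$ and bi-invariant Haar measure $dx$ (see [9]). Fix a homogeneous norm $|\cdot|$. It is continuous, vanishes only at $e$, and for some $K\ge1$ satisfies
$$|x^{-1}|=|x|,\qquad |\delta_tx|=t|x|,\qquad |xy|\le K(|x|+|y|).$$
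The balls $B(x,r)=\{y:|x^{-1}y|<r\}$ are open, form a neighbourhood base at $x$, and have measure $cr^Q$.

Let $\sigma$ be a finite, compactly supported real Borel measure on $G$, not necessarily positive. Let $\sigma_k$ and $\tilde\sigma$ be its images under $\delta_{2^k}$ and under $x\mapsto x^{-1}$. Put
$$A_kf(x)=f*\sigma_k(x)=\int f(xy^{-1})\,d\sigma_k(y),\qquad Mf=\sup_{k\in\mathbb Z}|A_kf|.$$

The *curvature assumption* (CA) of [11] says that some finite alternating product $\sigma*\tilde\sigma*\sigma*\cdots$ has a density $h\in L^1(G)$ such that, for some $\gamma>0$,
$$\int_G|h(y^{-1}x)-h(x)|\,dx\le C|y|^\gamma\qquad(y\in G),\tag{1}$$
and that the same bound holds for right translations. We only use (1).

**Theorem 1** (Govindan Sheri–Hickman–Wright [11]). *If $\sigma$ satisfies (CA), then $M$ is bounded on $L^p(G)$ for all $1<p\le\infty$.*

### Previous work

For Euclidean spheres, Theorem 1 goes back to C. P. Calderón [1] and to Coifman and Weiss. On $\mathbb R^n$, (CA) amounts to power decay of $\widehat\sigma$, and the theorem is due to Duoandikoetxea and Rubio de Francia [8]. They use Plancherel's theorem, the Littlewood–Paley inequality and a vector-valued bootstrap.

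The only proof of the general case that I know is that of [11], which builds on Ricci and Stein [13]. Besides the Hardy–Littlewood maximal theorem, interpolation and an iterated $T^*T$ argument, it uses:

- a Littlewood–Paley decomposition constructed on $G$;
- square functions, linearised by Khintchine's inequality;
- the Cotlar–Stein lemma;
- the weak type $(1,1)$ theorem for singular integrals on $G$;
- a verification of Hörmander's condition, through a mean value inequality for invariant vector fields.

The later weighted theory of Ghosh and Singh [10] takes the main estimate of [11] as an input. Sparse domination [7, 12] gives another route to maximal estimates of this kind. It starts from $L^p\to L^q$ improving bounds and iterates a stopping-time construction on cubes or Whitney balls.

Near $L^1$, weak type $L\log\log L$ bounds are known for curved hypersurfaces in $\mathbb R^n$ [15], with a further improvement for spheres [6]. Under Fourier decay alone, weak type $(1,1)$ was recently shown to fail by Zhou [17] and by Cen, Hong and Wu [2].

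### What is new

Section 2 proves Theorem 1 in full, using none of the five items listed above, and no cubes, Whitney covering or bootstrap.

The idea is to cut $f$ according to the distance from the set where its Hardy–Littlewood maximal function is small, and to average each piece at the scale of that distance. The averages add up to a bounded function, on which $M$ is trivially bounded. The pieces are disjointly supported, so the $p$-th powers of their $L^p$ norms add. This replaces all orthogonality arguments, for every $p$ at once.

A few more lines give a stronger result, which I have not seen stated in this generality.

**Theorem 2.** *If $\sigma$ satisfies (CA), then for all $\lambda>0$,*
$$|\{Mf>\lambda\}|\le C\int_G\frac{|f|}{\lambda}\log\Big(e+\frac{|f|}{\lambda}\Big)\,dx.$$

Section 3 proves Theorem 2, and Section 4 shows that it is optimal. Neither section is needed for Theorem 1.

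### Sources of the ideas

Lemma 3 is a condensed form of the $T^*T$ iteration of Christ [3] and Ricci–Stein [13], also used in [11]. Christ and Stein [5] obtained $L^p$ and $L\log L$ bounds for Hilbert transforms along Euclidean curves directly from a variant of the Calderón–Zygmund decomposition, and our strategy descends from theirs. Grouping the bad part by the gap between two scales is as in Christ [4]. The distance layers are the first step of Whitney's construction. The point of Lemma 4 is that they never need to be subdivided.

### Standard facts used

Let $Hf(x)$ be the supremum of the averages of $|f|$ over all balls containing $x$. We use the Hardy–Littlewood maximal theorem and Lebesgue differentiation [16, Ch. I, §3] in the following form: for $f\in L^p(G)$ and $1\le p<\infty$,
$$|\{Hf>\lambda\}|\le C\lambda^{-p}\|f\|_p^p,\qquad |f|\le Hf\ \text{ a.e.}\tag{2}$$
We also use Young's inequality $\|f*\mu\|_p\le\|\mu\|\,\|f\|_p$, where $\|\mu\|$ is the total variation, and the scalar Riesz–Thorin and Marcinkiewicz theorems. Section 3 shows that both interpolation theorems can be avoided.

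All functions are Borel. By Fubini's theorem, $Mf$ is defined almost everywhere for $f\in L^p$, and changing $f$ on a null set changes $Mf$ only on a null set.

## 2. Proof of Theorem 1

Multiplying $\sigma$ and the norm by constants, we may assume that $\|\sigma\|\le1$ and $\operatorname{supp}\sigma\subset B(e,1)$. Then $\|Mf\|_\infty\le\|f\|_\infty$, and $A_kf(x)$ depends only on the values of $f$ in $B(x,2^k)$.

Let $\varphi_j=|B(e,2^j)|^{-1}\mathbf 1_{B(e,2^j)}$ and $P_jf=f*\varphi_j$. Thus $P_jf(x)$ is the average of $f$ over $B(x,2^j)$. For integers $j$ and $s\ge1$, define
$$D_{j,s}=A_{j+s}(I-P_j).$$
These operators have norm at most $2$ on every $L^p$, $1\le p\le\infty$.

**Lemma 3.** *For each $1<p<\infty$ there is $\varepsilon_p>0$ such that $\|D_{j,s}\|_{L^p\to L^p}\le C_p2^{-\varepsilon_ps}$ for all $j\in\mathbb Z$ and $s\geq 1$.*

*Proof.* By Riesz–Thorin we may take $p=2$. Conjugating by a dilation, we may take $j=-s$.

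Let $T=A_0^*A_0$, so that $Tu=u*\sigma*\tilde\sigma$. Fix a power of two $m\ge2$ such that the product defining $h$ has at most $2m$ factors. Then $T^mu=u*h*\tau$ for a measure $\tau$ with $\|\tau\|\le1$.

If $\|u\|_2\le1$, then $\|Su\|_2^2=\langle S^*Su,u\rangle\le\|S^*Su\|_2$ for every bounded operator $S$. Taking $S=A_0,T,T^2,T^4,\dots$ in turn gives
$$\|A_0u\|_2^{2m}\le\|Tu\|_2^{m}\le\dots\le\|T^mu\|_2\le\|u*h\|_2 .$$
Apply this to $u=\frac12(v-v*\varphi_{-s})$, where $\|v\|_2\le1$. By Young's inequality and (1),
$$\|u*h\|_2\le\|h-\varphi_{-s}*h\|_1\le\int\varphi_{-s}(y)\int|h(x)-h(y^{-1}x)|\,dx\,dy\le C2^{-\gamma s}.$$
Hence $\|D_{-s,s}v\|_2=2\|A_0u\|_2\le C2^{-\gamma s/(2m)}$. ∎

The second lemma does not use curvature.

**Lemma 4.** *Let $f\in L^p(G)$, $1\le p<\infty$, and $\lambda>0$. There are disjoint Borel sets $\Omega_j$, $j\in\mathbb Z$, such that the functions $f_j=f\mathbf 1_{\Omega_j}$ satisfy*
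$$Mf\le C_0\lambda+\sum_{s\ge1}\sup_{j}|D_{j,s}f_j|\qquad\text{a.e. on }F=\{Hf\le\lambda\}.\tag{3}$$
*The constant $C_0$ depends only on $K$ and $Q$.*

*Proof.* The set $F$ is closed, because its complement is a union of balls. By (2), $F$ is nonempty, and we may assume $|f|\le\lambda$ everywhere on $F$. Put
$$d(x)=\inf_{z\in F}|x^{-1}z|,\qquad \Omega_j=\{x:\ 2K2^j<d(x)\le4K2^j\}.$$
The function $d$ is upper semicontinuous and vanishes exactly on $F$. So the $\Omega_j$ form a Borel partition of $G\setminus F$.

Let $\kappa=5K^2$. We claim that
$$B(x,2^j)\cap\Omega_j\ne\emptyset\quad\Longrightarrow\quad 2^j<d(x)<\kappa2^j.\tag{4}$$
Indeed, if $y$ lies in the intersection, the quasi-triangle inequality gives
$$2K2^j<d(y)<K\big(2^j+d(x)\big),\qquad d(x)<K\big(2^j+d(y)\big)\le\kappa2^j.$$

Next we show that, everywhere on $G$,
$$|f|\mathbf 1_F+\sum_jP_j|f_j|\le C_0\lambda.\tag{5}$$
Fix $x$. By (4), $P_j|f_j|(x)\neq0$ for at most $1+\log_2\kappa$ values of $j$. For each of them, $B(x,\kappa2^j)$ contains a point of $F$. The average of $|f|$ over this ball is therefore at most $\lambda$, and so $P_j|f_j|(x)\le\kappa^Q\lambda$. This proves (5) with $C_0=1+\kappa^Q(1+\log_2\kappa)$.

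Now let $x\in F$. Since $d(x)=0$, (4) shows that $f_j$ vanishes on $B(x,2^j)$. Hence $A_kf_j(x)=0$ whenever $j\ge k$, and so
$$A_kf(x)=A_k\Big(f\mathbf 1_F+\sum_{j<k}P_jf_j\Big)(x)+\sum_{j<k}A_k(I-P_j)f_j(x).$$
By (5), the sums and integrals converge absolutely wherever $|f|*|\sigma_k|(x)<\infty$, which is almost everywhere. Again by (5), the first term has modulus at most $C_0\lambda$. The second term equals $\sum_{s\ge1}D_{k-s,s}f_{k-s}(x)$. Taking the supremum over $k$ gives (3). ∎

*Proof of Theorem 1.* Let $1<p<\infty$, $f\in L^p$ and $\lambda>0$. Let $R$ denote the sum over $s$ in (3). Bound each supremum by an $\ell^p$ norm, and use Lemma 3 and the disjointness of the $\Omega_j$:
$$\|R\|_p\le\sum_{s\ge1}\Big(\sum_j\|D_{j,s}f_j\|_p^p\Big)^{1/p}\le C_p\sum_{s\ge1}2^{-\varepsilon_ps}\Big(\sum_j\|f_j\|_p^p\Big)^{1/p}\le C_p'\|f\|_p.$$
By (3), (2) and Chebyshev's inequality,
$$|\{Mf>(C_0+1)\lambda\}|\le|\{Hf>\lambda\}|+|\{R>\lambda\}|\le C_p''\lambda^{-p}\|f\|_p^p.$$
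Thus $M$ is of weak type $(p,p)$ for every $1<p<\infty$. It is also bounded on $L^\infty$, so the Marcinkiewicz theorem completes the proof. ∎

## 3. Proof of Theorem 2

We keep the normalisation of Section 2. We need Lemma 3 only for $p=2$, and write $\varepsilon=\varepsilon_2$. It suffices to prove
$$|\{Mf>C_0+2\}|\le C\int|f|\log(e+|f|),\tag{6}$$
since we may then apply (6) to $(C_0+2)f/\lambda$. Assume that the right side is finite, so that $f\in L^1$.

Apply Lemma 4 with $\lambda=1$. For each $s$, split $f_j$ using the set $E_s=\{|f|\le2^{\varepsilon s}\}$. Then $Mf\le C_0+U+V$ almost everywhere on $\{Hf\le1\}$, where
$$U=\sum_{s\ge1}\sup_j|D_{j,s}(f_j\mathbf 1_{E_s})|,\qquad V=\sum_{s\ge1}\sup_j|D_{j,s}(f_j\mathbf 1_{G\setminus E_s})|.$$
Estimating $U$ as we estimated $R$,
$$\|U\|_2\le C\sum_{s\ge1}2^{-\varepsilon s}\|f\mathbf 1_{E_s}\|_2\le C\sum_{s\ge1}2^{-\varepsilon s/2}\|f\|_1^{1/2}\le C\|f\|_1^{1/2}.$$
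For $V$ we use the trivial $L^1$ bound on $D_{j,s}$:
$$\|V\|_1\le2\sum_{s\ge1}\int_{|f|>2^{\varepsilon s}}|f|\le\frac2\varepsilon\int|f|\log_2^+|f|.$$
The left side of (6) is at most $|\{Hf>1\}|+\|U\|_2^2+\|V\|_1$. Together with (2), this proves (6). ∎

**Remark.** This gives a proof of Theorem 1 that uses no interpolation theorem. We have $Mf\le\lambda+M(f\mathbf 1_{\{|f|>\lambda\}})$, so Theorem 2 and Fubini's theorem give
$$\|Mf\|_p^p=p2^p\int_0^\infty\lambda^{p-1}|\{Mf>2\lambda\}|\,d\lambda\le Cp2^p\,\|f\|_p^p\int_0^1t^{p-2}\log(e+1/t)\,dt.$$
The last integral is finite for $p>1$.

## 4. The logarithm cannot be improved

The following is a quantitative form of the failure of weak type $(1,1)$ found in [2, 17]. The idea of testing a measure made of well separated intervals against one short interval comes from [2]. We place the intervals using Ruzsa's Sidon set [14].

**Proposition 5.** *Let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\Phi(0)=0$ and $\Phi(t)=o(t\log t)$ as $t\to\infty$. There is a finite, positive, compactly supported measure $\sigma$ on $\mathbb R$ satisfying (CA) for which no constant $C$ gives*
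$$|\{Mf>\lambda\}|\le C\int\Phi(C|f|/\lambda)\qquad\text{for all }f\in L^1,\ \lambda>0.\tag{7}$$

*Proof.* **A Sidon set.** Let $q\ge11$ be a prime with primitive root $g$. Put $m=q-1$, $n=qm$ and
$$S=\{(t,g^t):t\in\mathbb Z_m\}\subset\mathbb Z_m\times\mathbb Z_q\cong\mathbb Z_n.$$
A nonzero difference $(u,v)=(t-t',g^t-g^{t'})$ determines $t$ and $t'$, because $u\ne0$ and $v=g^{t'}(g^u-1)$. Also, the sum over $S$ of a nontrivial character is a Gauss sum, so it has modulus at most $\sqrt q$.

**Measures with uniform Fourier decay.** Let $\Lambda\subset\mathbb Z$ be the preimage of $S$, and define the $1$-periodic function
$$w=\frac nm\sum_{a\in\Lambda}\mathbf 1_{[a/n,(a+1)/n)}.$$
Its Fourier coefficients satisfy $\widehat w(0)=1$ and vanish at nonzero multiples of $n$. For all other $\ell$,
$$|\widehat w(\ell)|\le\frac{\sqrt q}{m}\min\Big(1,\frac n{|\ell|}\Big)\le2|\ell|^{-1/4}.$$
Fix $0\le\chi\in C_c^\infty(\mathbb R)$ with $\chi=1$ on $[1,2]$, and let $\mu^q=\chi w\,dx$. Since $\widehat{\mu^q}(\xi)=\sum_\ell\widehat w(\ell)\widehat\chi(\xi-\ell)$, we have
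$$|\widehat{\mu^q}(\xi)|\le C(1+|\xi|)^{-1/4}\qquad\text{uniformly in }q.\tag{8}$$

**A test function.** Choose an integer $J$ such that $L=2^J$ satisfies $m/8<L\le m/4$, and let $f=\mathbf 1_{[0,2L/n]}$. The $m-1$ gaps $a'-a$ between consecutive points of $\Lambda\cap[n,2n)$ are distinct. So at least $m-1-L\ge m/2$ of them exceed $L$.

For each such gap and each $0\le k\le J$, consider the interval
$$I_{k,a}=\frac{2^k(a+1)}n+\Big(0,\frac Ln\Big)\subset\Big(\frac{2^ka}n,\frac{2^ka'}n\Big)\subset(2^k,2^{k+1}).$$
The inclusions show that these intervals are pairwise disjoint. If $x\in I_{k,a}$ and $y\in[a/n,(a+1)/n]$, then $f(x-2^ky)=1$. Hence $f*(\mu^q)_k\ge1/m$ on $I_{k,a}$, and
$$\Big|\Big\{\sup_kf*(\mu^q)_k\ge\frac1m\Big\}\Big|\ge(J+1)\,\frac m2\cdot\frac Ln\ge\frac m4\log_2\Big(\frac m4\Big)\|f\|_1.\tag{9}$$

**One measure.** For $i\ge1$, choose a prime $q_i=m_i+1\ge11$ so large that
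$$\Phi(4^im_i)\le i^{-1}m_i\log_2(m_i/4).$$
Put $\sigma=\sum_{i\geq1}2^{-i}\mu^{q_i}$. By (8), the alternating product with twelve factors has Fourier transform $O((1+|\xi|)^{-3})$. It therefore has a compactly supported $C^1$ density, and (CA) holds.

Suppose that (7) holds. Apply it to the test function for $q_i$, with $\lambda=2^{-i-1}/m_i$. By (9) and positivity,
$$\tfrac14m_i\log_2(m_i/4)\le C\,\Phi(C2^{i+1}m_i).$$
For large $i$ we have $C2^{i+1}\le4^i$, so this gives $1/4\le C/i$, a contradiction. ∎
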